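\documentclass{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\bf Charged Lepton Radiative Decays with One Universal Extra Dimension\\
and a General Singlet Neutrino Sector}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1pc}

The decay $\mu\to e\gamma$ is known to be unobservable in the minimal model with one universal extra dimension (UED) and Dirac neutrinos. We derive the complete one-loop amplitude for a general sector of singlet neutrinos, exactly in their masses, their Yukawa couplings and the radius $R$, and bound it independently of their spectrum. Whatever the singlets do at the boundaries, the Kaluza-Klein (KK) boson contribution at second order in a constant Yukawa coupling lies between two optimal limits, of which the minimal model is one. The negative verdict survives large bulk masses and boundary kinetic terms, for which we find $Br(\mu\to e\gamma)<3\cdot10^{-39}$. It fails once the boundary conditions of one singlet are reversed: the same bulk Lagrangian, with KK parity and lepton number conserved, then reaches the present experimental limit. For a boundary singlet of mass $M$ the amplitude changes sign at $MR\simeq2.1$ and falls as $R/M$ instead of $1/M^2$. The same method fixes the sign of the KK boson contribution to $B_{s,d}\to\gamma\gamma$.

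\section{Introduction}

Compact dimensions accessible near the TeV scale have long been considered as extensions of the Standard Model (SM) [1]. In the model of Appelquist, Cheng and Dobrescu (ACD) [2] every SM field propagates in the bulk. Its KK excitations affect low energy processes only through loops, so rare decays are a natural place to look for them. One of the most sensitive is $\mu\to e\gamma$, whose branching ratio is now below $1.5\cdot10^{-13}$ [3].

He, Cheng and Li [4] suggested that KK scalar loops could give an amplitude with only one inverse power of the heavy mass. Bigi et al.\ [5] evaluated the loop of the physical charged scalars in the ACD model with Dirac neutrinos and found that the GIM cancellation persists. They concluded that one UED cannot be the source of an observable signal. The same neutrino sector was discussed in Ref.~[6]. For quarks the complete ACD dipole functions are known [7,8], and boundary terms have been added in Ref.~[9]. Towers of singlet neutrinos have been studied with the $W$ boson confined to a brane [10]. Dipoles with bulk bosons have been computed in warped space, where the role of KK Higgs bosons and of wrong-chirality Yukawa couplings was recognized [11].

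The singlet neutrinos are the least constrained part of a UED model. They may have bulk masses and boundary terms [12], Majorana masses or other boundary conditions [13], or they may live on a boundary. KK number is then violated, and each KK boson couples to infinitely many neutrinos. To our knowledge the amplitude has not been obtained in this situation. We obtain it here without diagonalizing the mass matrix, and use it to determine how far the conclusion of Ref.~[5] extends.

Section 2 defines the models. Section 3 contains the amplitude, the bounds and the two cases with large rates. Section 4 treats $B_{s,d}\to\gamma\gamma$. One integral is evaluated in the Appendix.

\section{The ACD model with a general singlet sector}

The gauge fields, the Higgs field, the lepton doublets and the charged singlets are those of the ACD model on the interval $0\le y\le\ell=\pi R$. The charged lepton masses are diagonal. We write
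\[
m_n=\frac nR,\qquad M_{W(n)}^2=M_W^2+m_n^2,\qquad \epsilon=M_W^2R^2 .
\]
The left-handed doublet neutrinos $\nu^n_{iL}$ have the profiles $c_0=\ell^{-1/2}$ and $c_n=(2/\ell)^{1/2}\cos m_ny$. Their right-handed partners $\nu^n_{iR}$, $n\ge1$, have the profiles $d_n=c_n'/m_n$, which vanish at both ends.

For any set of gauge singlet fermions the neutral mass terms are
\[
-{\cal L}=\sum_{n,i}\left(m_n\bar\nu^n_{iR}\nu^n_{iL}
+\bar{\cal N}^n_{iR}\nu^n_{iL}+\bar{\cal N}^n_{iL}\nu^n_{iR}+h.c.\right)
+\mbox{singlet mass terms}. \tag{1}
\]
Here ${\cal N}^n_{iR}$ and ${\cal N}^n_{iL}$ are the combinations of singlets selected by the Yukawa interaction, with coefficients of dimension mass. For example, bulk singlets $N$ with
\[
-{\cal L}_5=\bar N_R\,(\partial_y+b(y))N_L+\bar N_Rm_D\nu_L+\bar N_Lm_D\nu_R+h.c. \tag{2}
\]
give ${\cal N}^n_R=\int c_nm_D^\dagger N_R\,dy$ and ${\cal N}^n_L=\int d_nm_D^\dagger N_L\,dy$. The minimal model has $b=0$, constant $m_D$, and $N_L=0$ at both ends.

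Let $\chi_a$ be the exact mass eigenstates and $\hat M={\rm diag}(M_a)$. A Dirac neutrino may be counted as two degenerate Majorana states. At a fixed level $n$ we expand
\[
\nu^n_{iL}=A^*_{ai}\chi_{aL},\quad \nu^n_{iR}=B^*_{ai}\chi_{aR},\quad
{\cal N}^n_{iR}=C^*_{ai}\chi_{aR},\quad {\cal N}^n_{iL}=C'^*_{ai}\chi_{aL}.
\]
The doublet modes are normalized and orthogonal to the singlets. Hence
\[
A^\dagger A=B^\dagger B=1,\qquad A^\dagger C'=B^\dagger C=0 . \tag{3}
\]
The equations of motion of $\nu^n_L$ and $\nu^n_R$ give
\[
\hat MA=m_nB+C,\qquad \hat MB=m_nA+C' . \tag{4}
\]
For $n=0$ the matrices $B$ and $C'$ are absent, and $U_{ia}=A^*_{ai}$ is the mixing matrix of the ordinary charged current.

Our only assumption about the singlets is that there is a $3\times3$ matrix $h$ with
\[
C^\dagger C\le h,\qquad C'^\dagger C'\le h\qquad\mbox{for all }n. \tag{5}
\]
Matrix inequalities are meant as inequalities of quadratic forms. The left-hand sides of Eq.~(5) are squared norms of Yukawa couplings. For constant $m_D$ they equal $h=m_D^\dagger m_D$. Eq.~(5) also holds for any square integrable $m_D(y)$ and for finitely many boundary singlets. It excludes a bulk singlet with a delta-function Yukawa coupling.

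In the 't Hooft-Feynman gauge the vector $W_{\mu(n)}$, its fifth component $W_{5(n)}$ and the charged Higgs mode $\phi_{(n)}$ all have mass $M_{W(n)}$ [7]. The ordinary charged leptons and the Higgs vacuum value are flat in $y$. The vertices therefore contain the same overlaps as Eq.~(1):
\[
{\cal L}=\frac{g_2}{\sqrt2}\,\bar\chi_a\Big[A_{ai}\gamma^\mu W^+_{\mu(n)}P_L+B_{ai}W^+_{5(n)}P_L
+\frac{\phi^+_{(n)}}{M_W}\big(C_{ai}P_L-m_{l_i}A_{ai}P_R\big)\Big]l_i+h.c. \tag{6}
\]
A phase has been absorbed in $W_{5(n)}$. The Goldstone mode is $(m_nW_{5(n)}+M_W\phi_{(n)})/M_{W(n)}$. By Eq.~(4) it couples to $A_{ai}(M_aP_L-m_{l_i}P_R)/M_{W(n)}$, as gauge invariance requires. The orthogonal combination is the physical scalar $a_{(n)}$.

Neutral boson loops conserve charged lepton flavor at this order. As usual, we assume that no flavor violating higher dimensional operators are present at the cutoff.

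\section{Radiative decays of charged leptons}

\subsection{The complete amplitude}

We neglect $m_{l_j}$, work to first order in $m_{l_i}$, and write the amplitude as
\[
e\,\varepsilon^*_\mu\,\bar u_j\,i\sigma^{\mu\nu}k_\nu\,\sigma_RP_R\,u_i,\qquad
\sigma_R=\frac{ig_2^2m_{l_i}}{32\pi^2M_W^2}F_{ji}.
\]
In this normalization
\[
Br(\mu\to e\gamma)=\frac{3\alpha}{2\pi}|F_{e\mu}|^2 . \tag{7}
\]

We use the general one-loop results of Ref.~[14], Eqs.~(39)--(43), (52), (61) and (62), in Feynman parameter form. Take a boson of unit charge and mass $m_B$ and a fermion of charge $Q$ and mass $M$, and put
\[
\omega=z+Q(1-z),\qquad \Delta=zm_B^2+(1-z)M^2 .
\]
All $z$ integrals run from 0 to 1. In this section $\omega=z$ unless stated otherwise. A scalar with couplings $L_iP_L+R_iP_R$ contributes
\[
\sigma_R=\frac{i}{16\pi^2}\int\frac{dz\,\omega}{\Delta}(1-z)
\Big[\frac z2\,m_{l_i}L_j^*L_i+ML_j^*R_i\Big]. \tag{8}
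\]
A vector with couplings $L_i\gamma^\mu P_L$, together with its Goldstone mode, contributes
\[
\sigma_R=-\frac{i\,m_{l_i}L_j^*L_i}{16\pi^2}\int\frac{dz\,\omega}{\Delta}
\Big[z(1+z)+(1-z)\Big(1-\frac z2\Big)\frac{M^2}{m_B^2}\Big]. \tag{9}
\]

The last term of Eq.~(9) is Eq.~(8) evaluated with the Goldstone couplings. We add it to the loop of the degenerate scalar $a_{(n)}$ and rotate back to $W_{5(n)}$ and $\phi_{(n)}$. The sum over $a$ is taken first, which amounts to using the full neutrino propagator. With
\[
s=\frac{z}{1-z}M_{W(n)}^2,\qquad D=s+m_n^2,\qquad \rho=(s+\hat M^2)^{-1},
\]
the bosons of level $n$ contribute to $F$ the matrix
\[
\int dz\,\omega\Big\{zM_W^2\Big[\frac12B^\dagger\rho B-\frac{1+z}{1-z}A^\dagger\rho A\Big]
+\frac z2\,C^\dagger\rho C-C^\dagger\hat M\rho A\Big\}. \tag{10}
\]

The GIM cancellation can now be carried out exactly. Define
\[
X=C^\dagger\rho C,\qquad X'=C'^\dagger\rho C',\qquad Y=C^\dagger\hat M\rho C',
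\]
and let $V=\hat MC+m_nC'$. Eq.~(4) gives $(\hat M^2-m_n^2)A=V$, that is, $D\rho A=A-\rho V$. Eqs.~(3) and (4) give $A^\dagger V=C^\dagger\hat MA=C^\dagger C$. It follows that
\[
D^2A^\dagger\rho A=D-C^\dagger C+V^\dagger\rho V,\qquad
D\,C^\dagger\hat M\rho A=C^\dagger C-C^\dagger\hat M\rho V .
\]
We insert $\hat M^2\rho=1-s\rho$, and treat $B$ in the same way with $C$ and $C'$ interchanged:
\[
A^\dagger\rho A=\frac1D+\frac{\Sigma_A}{D^2},\qquad
B^\dagger\rho B=\frac1D+\frac{\Sigma_B}{D^2},\qquad
C^\dagger\hat M\rho A=\frac{sX-m_nY}{D},
\]
\[
\Sigma_A=m_n^2X'-sX+m_n(Y+Y^\dagger),\qquad
\Sigma_B=m_n^2X-sX'+m_n(Y+Y^\dagger). \tag{11}
\]
The terms $1/D$ are proportional to the unit matrix in flavor and are dropped. Thus $F=F_0+F_{KK}$, with $F_{KK}=\sum_{n\ge1}F_n$ and
\[
F_n=\int dz\,\omega\Big\{\Big(\frac z2-\frac sD\Big)X+\frac{m_n}{D}\,Y
+\frac{zM_W^2}{D^2}\Big[\frac12\Sigma_B-\frac{1+z}{1-z}\Sigma_A\Big]\Big\}. \tag{12}
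\]
This is our general result. No expansion in $R$, in the neutrino masses or in their Yukawa couplings has been made.

For $n=0$, Eq.~(12) becomes $F_0=\frac32\int dz\,z^2X$. Since $C=\hat MA$ at this level, we recover the four-dimensional formula
\[
(F_0)_{ji}=\sum_aU_{ja}U^*_{ia}\,G\Big(\frac{M_a^2}{M_W^2}\Big),\qquad
G(x)=\frac32\int\frac{dz\,z^2(1-z)x}{z+(1-z)x}. \tag{13}
\]
The function $G$ obeys $0\le G(x)\le\min(x/4,1/2)$. It approaches these upper limits at small and large $x$, respectively.

The minimal model provides a further check. For an eigenvalue $m^2=xM_W^2$ of $h$, all states of level $n$ have $M_a^2=m_n^2+m^2$. Eq.~(10) then gives $F_n=G_n(x)-G_n(0)$, where
\[
G_n(x)=-\frac12\int dz\,\omega\,\frac{z(1+3z)+x(1-z)(2-z)}{x_n+z+(1-z)x},
\qquad x_n=\frac{m_n^2}{M_W^2}. \tag{14}
\]
For $\omega=(2+z)/3$ and $\omega=1-z$ this reproduces the functions $D'_n$ and $E'_n$ of Ref.~[8]. Indeed, the residues at the zeros of the denominators give the coefficients of the two logarithms in Eqs.~(3.33) and (3.34) there, and the remaining polynomial in $x_n$ is fixed by decoupling. For light Dirac neutrinos Eq.~(14) yields
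\[
\frac{Br(l_i\to l_j\gamma)}{Br(l_i\to l_j\gamma)_{SM}}=1-\frac{\pi^2}{6}\epsilon+O(\epsilon^2). \tag{15}
\]
This special case is implicit in Ref.~[8], and it confirms the conclusion of Ref.~[5] for the minimal model.

\subsection{A bound independent of the singlet spectrum}

Let $\lambda=(h_{ii}h_{jj})^{1/2}$. The Schwarz inequality and Eq.~(5) give
\[
|X_{ji}|,\ |X'_{ji}|\le\frac\lambda s,\qquad |Y_{ji}|,\ |Y_{ij}|\le\frac{\lambda}{2\sqrt s},
\]
\[
|(\Sigma_{A,B})_{ji}|\le\lambda\Big(1+\frac{m_n}{\sqrt s}+\frac{m_n^2}{s}\Big)\le\frac{3\lambda D}{2s}.
\]
Put $t=\epsilon/n^2$ and $E=(1-z)D=m_n^2+zM_W^2$. Then $m_n^2\le E\le M_{W(n)}^2$ and $s/D\ge z$. In units of $\lambda/m_n^2$, the three terms of the integrand of Eq.~(12) are therefore bounded in modulus by
\[
\tfrac12(1+t)\,z(1-z),\qquad \tfrac12z^{1/2}(1-z)^{3/2},\qquad \tfrac34\,t\,z(1-z)(3+z).
\]
Their integrals are $(1+t)/12$, $\pi/32$ and $7t/16$. The sum over levels converges absolutely, and
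\[
|(F_{KK})_{ji}|\le\lambda R^2\Big[\frac{\pi^2}{6}\Big(\frac1{12}+\frac{\pi}{32}\Big)
+\frac{25}{48}\,\frac{\pi^4}{90}\,\epsilon\Big]\le\lambda R^2\,(0.30+0.57\epsilon). \tag{16}
\]
The same estimate of $X$ gives $|(F_0)_{ji}|\le\lambda/4M_W^2$. Altogether
\[
Br(\mu\to e\gamma)\le\frac{3\alpha}{32\pi}\,\frac{h_{ee}h_{\mu\mu}}{M_W^4}
\left(1+1.2\epsilon+2.3\epsilon^2\right)^2 . \tag{17}
\]
No choice of singlet masses, however close to those of the KK scalars, can violate this bound. Its leading coefficient is optimal, since the minimal model with a small $h$ of rank one attains it.

\subsection{Optimal bounds for arbitrary boundary physics}

Now keep the minimal bulk Lagrangian, Eq.~(2) with $b=0$ and constant $m_D$, but leave the singlets arbitrary at the boundaries. They may have any self-adjoint boundary conditions, positive kinetic terms, Dirac or Majorana masses, and mass mixing with further boundary singlets. We work to second order in $m_D$, so that $X$, $X'$ and $Y$ are evaluated with the unperturbed singlet modes.

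Let $\psi_a$ and $\varphi_a$ be the $N_R$ and $N_L$ profiles of a mode. In the bulk they obey $M_a\varphi_a=-\psi_a'$. Because $d_n$ vanishes at the ends, an integration by parts gives $\hat MC'=-m_nC$ for all boundary conditions. Hence $Y=-m_nX$ and $sX'=h-m_n^2X$. For $n\ge1$, Eq.~(12) reduces to
\[
F_n=-\int dz\,\omega\Big\{\Big[1-\frac z2-\frac{(1+z)M_W^2}{M_{W(n)}^2}\Big]X
+\frac{M_W^2}{D^2}\Big[\frac z2+\frac{(1+z)m_n^2}{M_{W(n)}^2}\Big]h\Big\}. \tag{18}
\]
The first square bracket is non-negative if $\epsilon\le1/3$, which holds for $1/R\ge140$ GeV. Then $F_n$ is negative semidefinite and decreases as $X$ increases.

We bound $X$ by Dirichlet-Neumann bracketing [15]. For a flavor vector $v$, regard $f=c_nm_Dv$ as a bulk profile of $N_R$. Then
\[
v^\dagger Xv=\sup_\Psi\left[2\,{\rm Re}\langle f,\Psi\rangle-s\|\Psi\|^2-\|\hat M\Psi\|^2\right],
\]
where $\Psi$ runs over right-handed singlet wave functions, including boundary and charge conjugate components. If $u$ is the bulk $N_R$ component of $\Psi$, then $\|\Psi\|\ge\|u\|$ and $\|\hat M\Psi\|\ge\|u'\|$.

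Replacing $\Psi$ by an unconstrained $u$ can thus only increase the supremum, and gives the Neumann resolvent of $-\partial_y^2$. Restricting to $\Psi=u$ with support away from the ends can only decrease it, and gives the Dirichlet resolvent. Therefore $X^D\le X\le X^N$ for all $n\ge0$. For $n\ge1$ the two limits are
\[
X^N=\frac hD,\qquad X^D=\frac hD-\frac{4\sqrt s\,T_n}{\ell D^2}\,h, \tag{19}
\]
with $T_n=\tanh(\sqrt s\,\ell/2)$ for even $n$ and $T_n=\coth(\sqrt s\,\ell/2)$ for odd $n$. To obtain $X^D$, note that the Dirichlet solution is $(c_n-g_n)/D$, where $g_n''=sg_n$ and $g_n=c_n$ at the ends, and that $D\int c_ng_n\,dy=[c_ng_n']_0^\ell$.

It follows that $F_{KK}^N\le F_{KK}\le F_{KK}^D$ for every $\epsilon\le1/3$. For $\epsilon\to0$ the Neumann value is $F_n^N=-h/8m_n^2$, and the Dirichlet sum is computed in the Appendix. The result is
\[
-\frac{\pi^2}{48}\,hR^2\ \le\ F_{KK}\ \le\ -\kappa\,hR^2, \tag{20}
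\]
\[
\kappa=\frac{\pi^2}{192}\Big[\frac23-\gamma_E-12\zeta'(-1)\Big]=0.1066,
\]
to be compared with $\pi^2/48=0.2056$. Both limits are attained: the first by the minimal model, the second by the conditions $N_R=0$ at both ends. If $h$ has rank one, $F_{KK}$ is a multiple of $h$, and Eq.~(20) fixes each of its entries within a factor of two.

The ordinary $W$ loop is also smallest for Dirichlet conditions. The constant $c_0$ then has squared overlap $8/\pi^2k^2$ with the singlet mode of mass $k/R$, for odd $k$. For $\epsilon\to0$, Eq.~(13) gives
\[
F_0\ \ge\ F_0^D=\frac12\sum_{k\ {\rm odd}}\frac{8}{\pi^2k^4}\,hR^2=\frac{\pi^2}{24}\,hR^2 . \tag{21}
\]
Together with Eq.~(20) this implies $\frac12F_0\le F\le F_0$. In this class of models the KK bosons always screen the ordinary loop, and by at most one half.

\subsection{Bulk masses and boundary kinetic terms}

Consider any number of Dirac singlets with the usual right-handed zero modes and constant $m_D$. Allow diagonal bulk masses of arbitrary shape, $|b_\alpha(y)|\le\Lambda$. At each end allow a kinetic matrix for $N_R$ with eigenvalues between 0 and $r$, not necessarily aligned with $b$ or $m_D$. We show that the observed neutrino masses still control $h$.

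Let $m_\nu$ be an upper bound on the light masses. Let $\theta$ be the largest norm of the component of a normalized doublet zero mode along the heavier eigenstates. The singlet zero modes are $u_\alpha\propto\exp\int^yb_\alpha$, which we normalize by $\int u_\alpha c_0\,dy=1$. Put $\eta=1+\Lambda\ell$. Then
\[
\max u_\alpha\le\frac1\ell\int u_\alpha\,dy+\int|u_\alpha'|\,dy\le\frac{\eta}{\sqrt\ell},
\qquad \int u_\alpha^2\,dy\le\eta .
\]

Choose unit vectors $w$ and $v$ with $w^\dagger m_Dv=\|m_D\|$, the operator norm. The right-handed profile $\psi=(w_\alpha u_\alpha)$ has squared norm at most $\eta+2\eta^2r/\ell$, boundary terms included. The full Dirac mass operator ${\cal M}$ satisfies
\[
\langle\psi,{\cal M}\,c_0v\rangle=\|m_D\|,\qquad \|{\cal M}^\dagger\psi\|\le\sqrt\eta\,\|m_D\| .
\]
The second relation holds because only the Yukawa term acts on a singlet zero mode. Split $c_0v$ into its light and heavy parts. They contribute at most $m_\nu\|\psi\|$ and $\theta\|{\cal M}^\dagger\psi\|$ to the matrix element. For $\theta\sqrt\eta<1$ we obtain, without perturbation theory,
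\[
\|m_D\|\le\frac{(\eta+2\eta^2r/\ell)^{1/2}}{1-\theta\sqrt\eta}\;m_\nu . \tag{22}
\]

As a generous range take $\Lambda R\le31$, $r\le\ell$, $\theta\le0.05$, $m_\nu=0.5$ eV and $1/R\ge250$ GeV. Then $\eta<100$ and $\|m_D\|<142$ eV. Eq.~(17) gives
\[
Br(\mu\to e\gamma)<3\cdot10^{-39}. \tag{23}
\]
The assumption on $\theta$ does not by itself make the rate small. In Eq.~(13), a product of heavy mixings of only $1.3\cdot10^{-5}$ would saturate the experimental limit.

\subsection{An observable rate from the minimal bulk Lagrangian}

Take three singlets with $b=0$, constant $m_D$ and no boundary terms. Let $N_1$ and $N_2$ obey the usual conditions, but impose $N_{3R}=0$ at both ends. On the covering circle this corresponds to a third row of $m_D$ that is odd under the orbifold reflection. Lepton number and KK parity, $y\to\ell-y$, remain exact.

At $m_D=0$ the system $(\nu_i,N_3)$ has four left-handed zero modes and no right-handed one. The third row $m_{3i}$ of $m_D$ cannot change this index, so it gives no mass to the three ordinary neutrinos. The first two rows supply a Dirac mass matrix of rank two, which suffices for the oscillation data. Their contribution to $F$ is negligible. The entries $m_{3i}$ are thus unrelated to the neutrino masses.

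The Dirichlet limits in Eqs.~(20) and (21) apply with $h_{ji}=m_{3j}^*m_{3i}$. To leading order in $hR^2$ and $\epsilon$,
\[
F_{ji}=\frac{\pi^2}{192}\Big[\frac{22}{3}+\gamma_E+12\zeta'(-1)\Big]m_{3j}^*m_{3i}R^2
=0.3046\;m_{3j}^*m_{3i}R^2, \tag{24}
\]
\[
Br(\mu\to e\gamma)\simeq2\cdot10^{-13}\left|\frac{m_{3e}m_{3\mu}}{(10\ {\rm GeV})^2}\right|^2
\left(\frac{2\ {\rm TeV}}{1/R}\right)^4 . \tag{25}
\]
Yukawa couplings of about $0.06$ already reach the limit of Ref.~[3]. The effect vanishes as $R\to0$, so it is entirely due to the extra dimension. The ordinary $W$ loop acts here through mixing with KK singlets, as in Ref.~[10]. Keeping that loop alone would overestimate the rate by a factor $1.8$.

The model contains a massless KK-odd singlet, the zero mode of $N_{3L}$. It therefore lacks the usual heavy KK dark matter candidate.

\subsection{Singlets on a boundary}

Finally, let the singlets be finitely many four-dimensional fields at $y=0$, with arbitrary masses and Yukawa couplings. Since $d_n(0)=0$ and $c_n(0)=\sqrt2\,c_0$, we have $C'=0$ and $C_{ai}=\sqrt2M_aU^*_{ia}$ for every $n\ge1$. Eq.~(12) gives, exactly in the Yukawa couplings,
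\[
F_{ji}=\sum_aU_{ja}U^*_{ia}K(M_a),
\]
\[
K(M)=G\Big(\frac{M^2}{M_W^2}\Big)-\sum_{n\ge1}\int dz\,z^2(1-2\beta_n)\frac{M^2}{s+M^2}, \tag{26}
\]
where
\[
\beta_n=-\frac{(1-z)M_W^2}{E}+\frac{M_W^2}{E^2}\Big[\frac12(1-z)^2m_n^2+z(1+z)M_{W(n)}^2\Big].
\]

Both $m_n^2$ and $zM_{W(n)}^2$ are at most $E$, so $-t\le\beta_n\le2t$. Dropping $\beta_n$ changes the $n$th term by at most $4t/3$. Replacing $M_{W(n)}$ by $m_n$ in $s$ changes it by at most $t/12$. The remaining sum is elementary. Uniformly in $M$,
\[
\left|K(M)-G(M^2/M_W^2)+H(MR)\right|<2.4\,\epsilon, \tag{27}
\]
\[
H(\xi)=\frac12\int dz\,z^2(\tau\coth\tau-1),\qquad \tau=\pi\xi\sqrt{\frac{1-z}{z}} .
\]
We use $\tau\coth\tau=\tau+2\tau/(e^{2\tau}-1)$, and $z^2|dz|\le2\tau\,d\tau/(\pi\xi)^2$ in the second term. This gives
\[
0\le H(\xi)-\frac{\pi^2}{32}\xi+\frac16\le\frac{\zeta(3)}{2\pi^2\xi^2}.
\]
For small $\epsilon$ and $MR\ge2$ we thus have
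\[
K(M)\simeq\frac23-\frac{\pi^2}{32}MR . \tag{28}
\]

In any four-dimensional singlet model the kernel is $G$, which lies between 0 and $1/2$. Here the kernel vanishes at $MR\simeq2.1$ and exceeds $1/2$ in modulus for $MR>3.8$. At $MR=10$ the rate is about 23 times the four-dimensional one for the same mixing angles.

For a Dirac singlet with Yukawa masses $m_{Di}$ the mixings are $m_{Di}/M$, and the light neutrinos receive no mass. At second order in $m_D$, and for $1/R\ll M$ below the cutoff,
\[
F_{ji}\simeq-\frac{\pi^2}{32}\,m_{Dj}^*m_{Di}\,\frac RM . \tag{29}
\]
A single inverse power of the heavy mass therefore does occur with one UED. Its origin differs from the internal chirality flip proposed in Ref.~[4]: about $MR$ levels of the Higgs tower contribute with the same sign.

KK parity can be imposed by placing an identical singlet at $y=\ell$. Even and odd levels then couple to the two degenerate combinations of singlets, and the kernel is unchanged at second order.

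\section{The decays $B_{s,d}\to\gamma\gamma$}

Eqs.~(12), (18) and (19) also hold for $b\to s(d)$ transitions, with the up-type weak singlets in place of $N$ and without Majorana masses. The weights $\omega=(2+z)/3$ and $\omega=1-z$ give the magnetic and chromomagnetic functions $D'$ and $E'$. Both weights are positive, so the argument of Section 3.3 applies.

Keep only the bulk top Yukawa mass $m$, so that $h_{sb}=V^*_{ts}V_{tb}m^2$, and likewise for $h_{db}$. In the minimal model $m=m_t$. The Neumann integrals $\int dz\,\omega(1-z)(1-z/2)$ equal $23/72$ and $7/24$. For arbitrary boundary physics of the singlets, the KK boson contributions at order $m^2R^2$ therefore satisfy
\[
-\frac{23\pi^2}{432}m^2R^2\le\delta D'<0,\qquad -\frac{7\pi^2}{144}m^2R^2\le\delta E'<0 . \tag{30}
\]

At leading power in $1/m_b$ and in the leading logarithmic approximation, $\Gamma(B\to\gamma\gamma)$ is proportional to $|C_7^{\rm eff}|^2$ [16]. At the scale 5 GeV, Ref.~[8] gives the SM value $C_7^{\rm eff}=-0.300$ and the shift $\delta C_7^{\rm eff}=-\frac12(0.695\,\delta D'+0.085\,\delta E')$. Hence
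\[
-1.4\,m^2R^2\le\left(\frac{\delta\Gamma}{\Gamma_{SM}}\right)_{\rm KK\ bosons}<0 . \tag{31}
\]
Ref.~[5] estimated an enhancement from the scalars $a_{(n)}$ alone. In the minimal model the negative sign of the full contribution is known from $b\to s\gamma$ [8]. Eq.~(31) shows that no boundary term of the up-type singlets can reverse it. Such terms also modify the ordinary $W$ loop, an effect not included in Eq.~(31).

\vspace{1pc}
\noindent{\bf Conclusion}
\vspace{0.5pc}

We have obtained the complete one-loop amplitude for $l_i\to l_j\gamma$ with one UED and any singlet sector satisfying Eq.~(5). It obeys the general bound (17). For constant Yukawa couplings and arbitrary boundary physics its KK boson part obeys the optimal bounds (20). Whether $\mu\to e\gamma$ can be seen depends on the singlets:

\begin{itemize}
\item With Dirac singlets, constant Yukawa couplings and the usual zero modes, it stays more than 25 orders of magnitude below the present limit, throughout the range of bulk masses and boundary kinetic terms considered in Section 3.4.
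\item With reversed boundary conditions for one singlet, or with a singlet on a boundary, it can be at the present limit. A signal would therefore be compatible with an origin in one UED.
\end{itemize}

We have not varied the doublet or boson sectors. Nor have we computed $\mu\to3e$ and $\mu$--$e$ conversion, which may further constrain the two cases with large rates.

\vspace{1pc}
\noindent{\bf Appendix}
\vspace{0.5pc}

Set $R=1$ and $\epsilon=0$, so that $z=s/D$ with $D=s+n^2$. Eqs.~(18) and (19) give $\kappa=\pi^2/48-\delta$, where
\[
\delta=\frac4\pi\int_0^\infty\frac{ds}{\sqrt s}\sum_{n\ge1}T_n\,\frac{s^2n^2(n^2+s/2)}{D^6}.
\]
With $\vartheta=s\,d/ds$ one has
\[
\frac{s^2n^2(n^2+s/2)}{D^6}
=-\frac{(\vartheta+7)(\vartheta+1)\vartheta(\vartheta-1)(\vartheta-2)\,D^{-1}}{240\,s}.
\]
Put $x=\pi\sqrt s/2$. The sums of $D^{-1}$ over even and odd $n\ge1$ are $(\pi^2/8x)\coth x-1/2s$ and $(\pi^2/8x)\tanh x$. The term $1/2s$ is annihilated by $\vartheta+1$. Therefore
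\[
\delta=-\frac{\pi^2}{15360}\int_0^\infty\frac{dx}{x^3}
\left[\tanh x\;\hat q\coth x+\coth x\;\hat q\tanh x\right],
\]
\[
\hat q=-195+195x\partial_x-30x^2\partial_x^2-35x^3\partial_x^3+15x^4\partial_x^4+x^5\partial_x^5 .
\]

Both hyperbolic functions satisfy $df/dx=1-f^2$. Let $u=2x$ and $S=1/\sinh^2u$, with primes denoting $d/du$. For $j=0,\dots,5$ the combinations $\tanh x\,\partial_x^j\coth x+\coth x\,\partial_x^j\tanh x$ are
\[
2,\quad 0,\quad 8S,\quad 24S',\quad 64S''-32S,\quad 160(S'''-S').
\]
Thus $\delta=-\pi^2J/3840$, where
\[
J=\int_0^\infty\frac{du}{u^3}\left[-390-(60u^2+30u^4)S-(105u^3+5u^5)S'+60u^4S''+5u^5S'''\right].
\]

The bracket is $O(u^4)$ at the origin. With an extra factor $u^a$ the integral converges for $|{\rm Re}\,a|<2$. There it is the analytic continuation, from ${\rm Re}\,a>2$, of the same integral without the constant $-390$. Integrating by parts and using
\[
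Z(a)=\int_0^\infty u^{a-1}S\,du=2^{2-a}\Gamma(a)\zeta(a-1),
\]
we find
\[
J=\lim_{a\to0}\left[\big(-60+155a+O(a^2)\big)Z(a)+(5a-20)Z(a+2)\right].
\]
The required expansions are
\[
Z(a)=-\frac1{3a}+\frac{\gamma_E+\ln2}{3}+4\zeta'(-1)+O(a),\qquad
Z(a+2)=\frac1a+1-\ln2+O(a).
\]
The poles cancel, and $J=-200/3-20\gamma_E-240\zeta'(-1)$. With $\zeta'(-1)=-0.165421$ this gives the value of $\kappa$ in Eq.~(20).

\end{document}
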